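\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title[Time-dependent Skyrme--Hartree--Fock equations]
{A sharp condition for local solvability of the
time-dependent Hartree--Fock equations with the Skyrme interaction}
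\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the initial value problem on $\RR^3$ for the time-dependent
Hartree--Fock equations of nuclear physics. With the Skyrme interaction
they form a quasilinear Schr\"odinger system with a matrix-valued
principal part. We prove local well-posedness in $H^4$ for all data
along which the energy satisfies the strict Legendre--Hadamard
condition. The spin-orbit, time-odd and tensor terms, fractional powers
of the density, and the Coulomb energy with Slater exchange are
included. No smallness, symmetry or non-trapping is assumed. In the
absence of the tensor terms we also prove a converse: generic data
violating the condition have no solution in this class on any time
interval. For the commonly used form of the functional, the condition
is an explicit restriction on the neutron and proton densities.
\end{abstract}

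\maketitle

\section{Introduction}
\label{section:introduction}
Let $A_n$ and $A_p$ be positive integers, the numbers of neutrons and
protons. A Hartree--Fock state is described by $u=(\Psi_n,\Psi_p)$,
where the columns of $\Psi_q:\RR^3\to\CC^{2\times A_q}$ ($q=n,p$) are
spinor orbitals. We regard
$\VV=\CC^{2\times A_n}\times\CC^{2\times A_p}$ as a real Euclidean
space, whose inner product $z\cdot w$ is the real part of the standard
hermitian product. Let $\la\cdot,\cdot\ra$ be the corresponding real
$L^2$ product, and let $\cJ$ be multiplication by $-i$. We consider the
initial value problem
\begin{alignat}{2}
&u_t=\cJ\cH(u) &\quad&\text{in}\quad \RR\times\RR^3,
\label{eq:pde}\\
&u(0,x)=u_0(x) &\quad&\text{in}\quad \RR^3,
\label{eq:data}
\end{alignat}
where $\la\cH(u),v\ra=\frac12\,dE(u)v$ and $E$ is the Skyrme energy
\begin{equation}
E(u)=\int\bigl(h\tau_0+\mathcal E_0+\mathcal E_1
-c_{\rm x}\rho_p^{4/3}\bigr)\,dx
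+\frac{e^2}{2}\iint\frac{\rho_p(x)\rho_p(y)}{|x-y|}\,dxdy.
\label{eq:energy}
\end{equation}
Here $h=\hbar^2/2m>0$, $c_{\rm x}$ and $e$ are real constants, and for
$\iota=0,1$
\begin{align}
\mathcal E_\iota
&=C^\rho_\iota\rho_\iota^2+C^s_\iota|s_\iota|^2
+C^\tau_\iota(\rho_\iota\tau_\iota-|j_\iota|^2)
-C^{\Delta\rho}_\iota|\nabla\rho_\iota|^2
\nonumber\\
&\quad
+C^{\nabla J}_\iota(\rho_\iota\dv\mathbf J_\iota+s_\iota\cdot\curl j_\iota)
+C^T_\iota(s_\iota\cdot\mathbf T_\iota-|J_\iota|^2)
-C^{\Delta s}_\iota|\nabla s_\iota|^2
\nonumber\\
&\quad
+C^{\nabla s}_\iota(\dv s_\iota)^2
+C^F_\iota\bigl(s_\iota\cdot\mathbf F_\iota-\tfrac12(\tr J_\iota)^2
-\tfrac12\tr(J_\iota^2)\bigr).
\label{eq:density}
\end{align}
Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and sum
over repeated spatial indices. The local densities of the species $q$
are defined, with $\Psi=\Psi_q$, by
\begin{gather*}
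\rho=\tr\Psi^*\Psi,\qquad s=\tr\Psi^*\sigma\Psi,\qquad
j_a=\im\tr\Psi^*\p_a\Psi,\\
J_{ab}=\im\tr\Psi^*\sigma_b\p_a\Psi,\qquad
\mathbf J_c=\epsilon_{cab}J_{ab},\qquad
\tau=\tr\p_a\Psi^*\p_a\Psi,\\
\mathbf T=\tr\p_a\Psi^*\sigma\p_a\Psi,\qquad
\mathbf F_a=\re\tr\p_a\Psi^*\sigma_b\p_b\Psi.
\end{gather*}
The indices $0$ and $1$ indicate sums and differences, as in
$\rho_0=\rho_n+\rho_p$ and $\rho_1=\rho_n-\rho_p$. The coefficients
$C^\rho_\iota$ and $C^s_\iota$ are real affine functions of
$\rho_0^\alpha$ for some $\alpha>0$. All the other coefficients are
arbitrary real constants. We call the terms in the last line of
\eqref{eq:density} the tensor terms. They are absent for the
conventional Skyrme force, which has only central and spin-orbit parts.

The interaction is due to Skyrme \cite{Skyrme}, and the equation
\eqref{eq:pde} was formulated by Engel et al.\ \cite{EBGKV} in 1975. It
has since been a standard model of nuclear vibrations and heavy-ion
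collisions. See \cite{LBBDM} for the general form \eqref{eq:density},
and \cite{Sky3D} for a widely used code. The functional described in
\cite{Sky3D} has
\begin{equation}
C^T_\iota=C^{\Delta s}_\iota=C^{\nabla s}_\iota=C^F_\iota=0
\qquad(\iota=0,1).
\label{eq:minimal}
\end{equation}

Our question is for which data \eqref{eq:pde}--\eqref{eq:data} has a
solution. There are two obstacles. First, the mean field contains
$\Delta\rho_q$ and $\dv j_q$. Hence the principal part couples the
orbitals and their complex conjugates, and the direct energy estimate in
a Sobolev space loses derivatives. The eigenvalues of the principal
symbol do not have constant multiplicity, so a smooth diagonalization
cannot be presumed. Second, a quasilinear equation calls for regular
solutions, whereas the Slater term $\rho_p^{1/3}\Psi_p$ is not twice
differentiable at the vacuum.

Let us review what is known. For potentials of Coulomb type the
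time-dependent Hartree--Fock equations are semilinear, and they were
solved by Chadam and Glassey \cite{CG} and by Bove, Da Prato, and Fano
\cite{BDF}; see also \cite{Zagatti}. Gogny and Lions \cite{GL} began the
mathematical study of the nuclear model in 1986, mainly for the static
problem. Ducomet \cite{Ducomet} derived a mean-field limit for nuclear
matter with suitably renormalized potentials. We know of no existence or
uniqueness theorem for the three-dimensional problem with the derivative
terms in \eqref{eq:density}. For quasilinear Schr\"odinger equations,
Kenig, Ponce, and Vega \cite{KPV} and Marzuola, Metcalfe, and Tataru
\cite{MMT} treated large data when the principal part is a scalar
non-trapping metric. Feola and Iandoli \cite{FI} treated a single
Hamiltonian equation on $\mathbb T^d$ under an ellipticity condition,
and Iandoli \cite{Iandoli1} lowered the regularity to $H^s$ with
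$s>d/2+3$. These results assume smooth nonlinearities and do not cover
the principal part of \eqref{eq:pde}. In the negative direction, Jeong
and Oh \cite{JO} and Iandoli \cite{Iandoli2} proved ill-posedness for
scalar equations in one space dimension whose dispersion vanishes or
changes sign.

In physics it has been observed that some choices of the coefficients
produce spurious density oscillations, the so-called finite-size
instabilities \cite{LBDM}. Their numerical onset can depend strongly on
the mesh size \cite{Hellemans}. Kortelainen and Lesinski \cite{KL} asked
how instabilities of infinite matter are related to those of finite
nuclei, and how they appear in dynamical calculations.

We give a pointwise condition on the data that decides local
solvability. The terms of the integrand in \eqref{eq:energy} that contain
derivatives form a quadratic form $\p_au\cdot G^{ab}(u)\p_bu$, where
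$G^{ab}(z)=G^{ba}(z)^{\mathsf T}$ are real linear maps of $\VV$ (see
Section~\ref{subsection:form}). Set
\[
G(z,\xi)=G^{ab}(z)\xi_a\xi_b,\qquad
\kappa(z)=\min_{|\xi|=|w|=1}w\cdot G(z,\xi)w,
\]
and $\kappa[u]=\inf_x\kappa(u(x))$. We call $u$ \emph{admissible} if
$\kappa[u]>0$. This is the strict Legendre--Hadamard condition along
$u$. Our results are the following two theorems.

\begin{theorem}
\label{theorem:existence}
Let $M_0,\kappa_1>0$. There exists $T=T(M_0,\kappa_1)>0$ such that for
any $u_0\in H^4$ with $\|u_0\|_{H^4}\leqslant M_0$ and
$\kappa[u_0]\geqslant\kappa_1$, the problem
\eqref{eq:pde}--\eqref{eq:data} has a solution
\[
u\in C([-T,T];H^4)\cap C^1([-T,T];H^2)\cap C^2([-T,T];L^2),
\]
and $u(t)$ is admissible for $|t|\leqslant T$. The solution is unique in
$L^\infty(I;H^4)$ for every interval $I$ with $0\in I\subset[-T,T]$. The
map $u_0\mapsto u$ is continuous from this subset of $H^4$ to
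$C([-T,T];H^4)$. The energy $E(u)$ and the matrices
$\int\Psi_q^*\Psi_q\,dx$ are conserved.
\end{theorem}

\begin{theorem}
\label{theorem:nonexistence}
Suppose that $C^{\nabla s}_\iota=C^F_\iota=0$ for $\iota=0,1$, and let
$k\geqslant4$ be an integer. Consider the non-admissible $u_0\in\cM^k$
for which \eqref{eq:pde}--\eqref{eq:data} has a solution in
$L^\infty(0,T;H^k)$ or in $L^\infty(-T,0;H^k)$ for some $T>0$. These
data form a meagre subset of $\cM^k$. On the other hand, the set of all
non-admissible data in $\cM^k$ is the closure of its interior.
\end{theorem}

\noindent\underline{Notation.}
We write $H^k=H^k(\RR^3;\VV)$, with the norm
$\|(1-\Delta)^{k/2}u\|_{L^2}$. The set of orthonormal families
\[
\cM^k=\Bigl\{u\in H^k\ \Bigm|\ \int\Psi_q^*\Psi_q\,dx=I_{A_q},\ q=n,p\Bigr\}
\]
is closed in $H^k$, and so is a complete metric space. A solution in
$L^\infty(I;H^4)$ is understood in the sense of distributions. It is
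Lipschitz in time with values in $H^2$ (see
Section~\ref{section:structure}), which gives a meaning to
\eqref{eq:data}. Constants may depend on $A_n$, $A_p$ and the parameters
in $E$.
\vspace{0.3em}

Thus, for every conventional Skyrme force and all data in a residual
subset of $\cM^4$, a local $H^4$ solution exists if and only if the datum
is admissible. Under \eqref{eq:minimal}, admissibility involves only
$\rho_n$ and $\rho_p$ (Proposition~\ref{proposition:criterion}). For the
parameter set SLy4 it holds far beyond the densities found in nuclei.
For the set SkP it fails at a point where $\rho_n=\rho_p$ as soon as
$\rho_0$ exceeds about $0.15\,\mathrm{fm}^{-3}$, which is below the
saturation density (Remark~\ref{remark:numbers}). This answers the
questions of \cite{KL} as far as arbitrarily short wavelengths are
concerned: the relevant condition is local, and its failure generically
prevents the evolution from starting in $H^k$. We do not address global
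existence, and we do not prove Theorem~\ref{theorem:nonexistence} in the
presence of the tensor terms.

We now explain the proofs. Derivative loss can often be removed, without
any smoothing effect, by replacing the Sobolev norm with an equivalent
energy that depends on the solution; see, e.g.,
\cite{BDD,Chihara,Onodera,FI}. Here the linearized equation has the form
$v_t=\cJ L(u)v$ up to bounded terms, where $L(u)$ is symmetric. We take
$\la L(u)v,v\ra+\mu\|v\|_{L^2}^2$ as the energy. It controls the
linearized flow in $H^1$. The conservation of $\la\cJ v,w\ra$ turns this
into a bound in $H^{-1}$, and interpolation gives a bound in $L^2$. No
diagonalization is needed. Following Kato's treatment of non-smooth
semilinear terms \cite{Kato}, we differentiate in time rather than in
space, and apply the $L^2$ bound to $u_{tt}$. The Slater term then
produces $|\Psi_p|^{-1/3}|\p_t\Psi_p|^2$, which is square integrable in
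space-time by an integration by parts in $t$.

For Theorem~\ref{theorem:nonexistence} we magnify $t$ and $x$ at the same
rate near a point where $\kappa(u_0(x))$ changes sign. This rescaling,
followed by a weak limit and a Fourier transform, is the method used by
Iandoli \cite{Iandoli2} for a scalar equation on the circle. In our case
the symbol degenerates only on a subspace $\KK\subset\VV$. We show that
the limit takes values in $\KK$ and solves a Hamiltonian system there.
If $\KK$ is not symplectic, this system cannot attain its initial value.
If $\KK$ is symplectic, a weighted momentum grows exponentially, although
it has to remain bounded.

Section~\ref{section:structure} describes the structure of the equation
and computes the admissibility condition.
Theorem~\ref{theorem:existence} is proved in
Section~\ref{section:existence}, and
Theorem~\ref{theorem:nonexistence} in
Section~\ref{section:nonexistence}.

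\section{The Structure of the Equation and the Admissibility Condition}
\label{section:structure}

\subsection{The principal part}
\label{subsection:form}
By the antisymmetry of $\epsilon_{cab}$,
\begin{equation}
\dv\mathbf J=\epsilon_{cab}\im\tr\p_c\Psi^*\sigma_b\p_a\Psi,\qquad
(\curl j)_c=\epsilon_{cab}\im\tr\p_a\Psi^*\p_b\Psi.
\label{eq:null}
\end{equation}
Hence every term of \eqref{eq:density} that contains derivatives is
quadratic in $u$ and quadratic in $\nabla u$. Thus $G^{ab}$ is well
defined, and $G^{ab}(z)-h\delta^{ab}$ is a homogeneous quadratic
polynomial in $z$. We write
\[
\cH(u)=P(u)+N(u),\qquad P(u)=-h\Delta u+Q(u,u,u),
\]
where $P$ is the gradient of $\frac12\int\p_au\cdot G^{ab}(u)\p_bu\,dx$.

The form $\la Q(u_1,u_2,u_3),u_4\ra$ is real multilinear and symmetric in
its four arguments. It is a linear combination of integrals of products
of one component of each $u_j$, where exactly two of the factors carry
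one derivative each. The H\"older and Sobolev inequalities give
\begin{align}
\|Q(u_1,u_2,u_3)\|_{H^\ell}
&\leqslant C\prod_{j=1}^3\|u_j\|_{H^{\ell+2}}\qquad(\ell=0,1,2),
\label{eq:Q1}\\
|\la Q(u_1,u_2,v),w\ra|
&\leqslant C\|u_1\|_{H^2}\|u_2\|_{H^2}\|v\|_{H^1}\|w\|_{H^1}.
\label{eq:Q2}
\end{align}
The linearization of $P$ is the symmetric operator
\begin{equation}
L(u)v=-h\Delta v+3Q(u,u,v)=-\p_a(G^{ab}(u)\p_bv)+L_1(u)v.
\label{eq:L}
\end{equation}
The expression $L_1(u)v$ consists of terms of the types
$u\,\nabla u\,\nabla v$, $\nabla u\,\nabla u\,v$ and $u\,\nabla^2u\,v$.
Therefore
\begin{equation}
\|L_1(u)v\|_{L^2}\leqslant C\|u\|_{H^3}^2\|v\|_{H^1}.
\label{eq:L1}
\end{equation}

\subsection{The admissibility condition}
Let $z=(\Psi_n,\Psi_p)$ and $w=(W_n,W_p)$ be in $\VV$, and let $|\xi|=1$.
With $\sigma_0=I_2$, define real numbers by
\[
X^\nu_q+iY^\nu_q=\tr\Psi_q^*\sigma_\nu W_q,\qquad
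S^\nu_q=\tr W_q^*\sigma_\nu W_q\qquad(\nu=0,1,2,3).
\]
Let $X_q,Y_q,S_q\in\RR^3$ be formed by the components $\nu=1,2,3$. To
compute the symbol we substitute $\p_a\Psi_q=\xi_aW_q$ into
\eqref{eq:density}. The expressions \eqref{eq:null} vanish. Moreover
$\nabla\rho=2X^0\xi$, $j=Y^0\xi$, $\p_as_b=2\xi_aX^b$, $J_{ab}=\xi_aY^b$,
$\tau=S^0$, $\mathbf T=S$ and $\mathbf F=(\xi\cdot S)\xi$. Hence
\begin{align}
w\cdot G(z,\xi)w
&=h|w|^2+\sum_{\iota=0,1}\Bigl\{
C^\tau_\iota\bigl(\rho_\iota S^0_\iota-(Y^0_\iota)^2\bigr)
-4C^{\Delta\rho}_\iota(X^0_\iota)^2
\nonumber\\
&\quad+C^T_\iota\bigl(s_\iota\cdot S_\iota-|Y_\iota|^2\bigr)
-4C^{\Delta s}_\iota|X_\iota|^2+4C^{\nabla s}_\iota(\xi\cdot X_\iota)^2
\nonumber\\
&\quad+C^F_\iota\bigl((\xi\cdot s_\iota)(\xi\cdot S_\iota)
-(\xi\cdot Y_\iota)^2\bigr)\Bigr\}.
\label{eq:symbol}
\end{align}
In particular, if the tensor terms are absent, then
\begin{equation}
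G(z,\xi)=G(z)|\xi|^2
\label{eq:isotropic}
\end{equation}
for a symmetric map $G(z)$, and $\kappa(z)$ is its lowest eigenvalue.

Put $B_n=h+C^\tau_0\rho_0+C^\tau_1\rho_1$ and
$B_p=h+C^\tau_0\rho_0-C^\tau_1\rho_1$. For a pair $C=(C_0,C_1)$ put
\[
\mathsf M[C]=
\begin{pmatrix}
B_n-(C_0+C_1)\rho_n&(C_1-C_0)\sqrt{\rho_n\rho_p}\\
(C_1-C_0)\sqrt{\rho_n\rho_p}&B_p-(C_0+C_1)\rho_p
\end{pmatrix}.
\]

\begin{proposition}
\label{proposition:criterion}
Suppose that the tensor terms are absent, and let $z\in\VV$.
\begin{enumerate}
\item[(i)] Assume \eqref{eq:minimal}. Then $\kappa(z)>0$ if and only if
$B_n,B_p>0$ and the matrices $\mathsf M[4C^{\Delta\rho}]$ and
$\mathsf M[C^\tau]$ are positive definite.
\item[(ii)] Assume that $s_n=s_p=0$ at $z$ and that $A_n,A_p\geqslant3$.
Then $\kappa(z)>0$ if and only if $B_n,B_p>0$ and the matrices
$\mathsf M[4C^{\Delta\rho}]$, $\mathsf M[C^\tau]$,
$\mathsf M[4C^{\Delta s}]$ and $\mathsf M[C^T]$ are positive definite.
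\end{enumerate}
\end{proposition}

\begin{proof}
In case (ii) we have
$\tr\Psi_q^*\sigma_\nu\sigma_{\nu'}\Psi_q=\rho_q\delta_{\nu\nu'}$. Hence
$\sigma_\nu\Psi_q=\sqrt{\rho_q}\,e_q^\nu$, where $e^0_q,\dots,e^3_q$ are
orthonormal for the hermitian product. If $\rho_q=0$, we choose any such
family. Write
\[
W_q=\sum_\nu(\mathsf a^\nu_q+i\mathsf b^\nu_q)e^\nu_q+W_q^\perp,
\qquad \mathsf a^\nu,\mathsf b^\nu\in\RR^2,
\]
with $W_q^\perp$ in the hermitian orthogonal complement, which is
non-trivial. Then $X^\nu_q=\sqrt{\rho_q}\,\mathsf a^\nu_q$ and
$Y^\nu_q=\sqrt{\rho_q}\,\mathsf b^\nu_q$. So \eqref{eq:symbol} equals
\begin{align*}
&\sum_qB_q|W_q^\perp|^2
+\mathsf a^0\cdot\mathsf M[4C^{\Delta\rho}]\mathsf a^0
+\mathsf b^0\cdot\mathsf M[C^\tau]\mathsf b^0\\
&\qquad+\sum_{\nu=1}^3\bigl(\mathsf a^\nu\cdot\mathsf M[4C^{\Delta s}]\mathsf a^\nu
+\mathsf b^\nu\cdot\mathsf M[C^T]\mathsf b^\nu\bigr).
\end{align*}
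This proves (ii). For (i) we make the same decomposition with $\nu=0$
only.
\end{proof}

\begin{remark}
\label{remark:numbers}
If $\rho_n=\rho_p$, the eigenvalues of $\mathsf M[C]$ are
$h+(C_0^\tau-C_\iota)\rho_0$, $\iota=0,1$. Suppose that
$4C_1^{\Delta\rho}>C_0^\tau$. In both cases of the proposition,
admissibility then fails at such a point when
\[
\rho_0\geqslant\rho_c=\frac{h}{4C_1^{\Delta\rho}-C_0^\tau}.
\]
Such a threshold is to be expected from the linear response of infinite
matter at large momentum; compare \cite[(3)]{KL}.

We give two examples under \eqref{eq:minimal}, with rounded values in
units of MeV and fm, where $h=20.7$. For SkP \cite{DFT} one has
$C_0^\tau=0$ and $C_1^{\Delta\rho}=35.1$, so that $\rho_c\approx0.148$.
The saturation density is about $0.16$. For SLy4 \cite{Chabanat} one has
$C^\tau=(57.1,\,24.7)$ and $C^{\Delta\rho}=(-77.0,\,15.7)$. Then
$B_q\geqslant h+81.8\rho_q$, $\mathsf M[C^\tau]\geqslant hI_2$, and
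\[
\mathsf M[4C^{\Delta\rho}]
\geqslant\operatorname{diag}(B_q-8C_1^{\Delta\rho}\rho_q)
\geqslant\operatorname{diag}(h-44\rho_q).
\]
Hence all data with $\rho_n,\rho_p\leqslant0.45$ are admissible.
\end{remark}

\subsection{The terms without derivatives}
We have $N(u)=f(u)+K(u,u,u)$, where $K$ is the symmetric real trilinear
map with
$K(u,u,u)=(0,e^2(|x|^{-1}*\rho_p)\Psi_p)$. Hardy's inequality gives
\[
\|K(u_1,u_2,u_3)\|_{L^2}\leqslant C\|u_1\|_{H^1}\|u_2\|_{H^1}\|u_3\|_{L^2}.
\]
By the Leibniz rule, $K$ is bounded from $(H^\ell)^3$ to $H^\ell$ for
every integer $\ell\geqslant1$. The local term is $f=f_1+f_2$, where
\[
f_2(z)=\bigl(0,-\tfrac43c_{\rm x}|\Psi_p|^{2/3}\Psi_p\bigr).
\]
The function $f_1$ is the sum of a cubic polynomial and a function that
is smooth on $\VV\setminus\{0\}$ and homogeneous of degree $3+2\alpha$.
Thus $f_1\in C^3$ and $f\in C^1$, and $f$ is smooth where $\Psi_p\ne0$.
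We set $N'(u)v=f'(u)v+3K(u,u,v)$ and
\[
\cX(I)=W^{1,\infty}(I;H^2)\cap W^{2,\infty}(I;L^2).
\]

\begin{lemma}
\label{lemma:N}
\begin{enumerate}
\item[(i)] The maps $N:H^2\to H^2$ and $N':H^2\to\mathcal L(L^2)$ are
bounded and uniformly continuous on bounded sets.
\item[(ii)] Let $I$ be a compact interval of length at most $1$, and let
$u\in\cX(I)$. Then
\[
\p_tN(u)=N'(u)u_t,\qquad \p_t^2N(u)=N'(u)u_{tt}+Z(u),
\]
where $\|Z(u)\|_{L^2(I;L^2)}$ is bounded in terms of $\|u\|_{\cX(I)}$
only.
\item[(iii)] Suppose that $u^n$ is bounded in $\cX(I)$, that $u^n\to u$
in $C(I;H^2)$, and that $u^n_t\to u_t$ in $L^\infty(I;H^1)$. Then
$Z(u^n)\to Z(u)$ in $L^2(I;L^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use an integration by parts from the theory of composition operators
in Sobolev spaces; see \cite{Bourdaud,KP}. Let $\zeta\geqslant0$ be
continuous, non-increasing and compactly supported on $[0,\infty)$. For
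$z\in H^2(I;\RR^d)$ we claim that
\begin{equation}
\int_I\zeta(|z|)|z'|^4
\leqslant C_d\|\zeta\|_{L^1}
\Bigl(\int_I|z'|^2|z''|+\sum_{\p I}|z'|^3\Bigr).
\label{eq:hardy}
\end{equation}
The same inequality holds on $I=\RR$ without boundary terms. Since
$\zeta(|z|)|z'|^4\leqslant d\sum_j\zeta(|z_j|)|z_j'|^4$, it suffices to
treat $d=1$. Put $\Theta(y)=\int_0^y\zeta(|y'|)\,dy'$. Then
$|\Theta|\leqslant\|\zeta\|_{L^1}$ and
\[
\int_I\zeta(|z|)(z')^4=\bigl[\Theta(z)(z')^3\bigr]_{\p I}
-3\int_I\Theta(z)(z')^2z'',
\]
which proves the claim.

Let $\chi$ be a smooth function equal to $0$ on $[0,1/2]$ and to $1$ on
$[1,\infty)$. For $0<\eta\leqslant1$ put
$f_{(\eta)}=f_1+\chi(|\Psi_p|/\eta)f_2$, and let $N_\eta$ be $N$ with $f$
replaced by $f_{(\eta)}$. Since $f_{(\eta)}\in C^3$, the chain rule and
the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ show that
(i)--(iii) hold for $N_\eta$, with
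\[
Z_\eta(u)=f_{(\eta)}''(u)(u_t,u_t)+6K(u,u_t,u_t).
\]

Let $0<\eta'<\eta$ and $r=f_{(\eta)}-f_{(\eta')}$. The function $r$
depends only on $\Psi_p$ and is supported in
$\eta'/2\leqslant|\Psi_p|\leqslant\eta$. It satisfies
$|r'|\leqslant C\eta^{2/3}$ and $|r''|\leqslant C|\Psi_p|^{-1/3}$. Hence
$|r''|^2\leqslant\zeta(|\Psi_p|)$ for some $\zeta$ as above with
$\|\zeta\|_{L^1}\leqslant C\eta^{1/3}$. We apply \eqref{eq:hardy} to
$\Psi_p$ on lines parallel to the coordinate axes, and obtain
\[
\|r''(u)(\p_au,\p_au)\|_{L^2}^2
\leqslant C\eta^{1/3}\|\nabla u\|_{L^4}^2\|u\|_{H^2}.
\]
We also apply it to $\Psi_p(\cdot,x)$ for almost every $x$, and obtain
\[
\|r''(u)(u_t,u_t)\|_{L^2(I;L^2)}^2
\leqslant C\eta^{1/3}\Bigl(\int_I\|u_t\|_{L^4}^2\|u_{tt}\|_{L^2}\,dt
+\sup_I\|u_t\|_{L^3}^3\Bigr).
\]
Consequently each of
\[
\|N_\eta(u)-N_{\eta'}(u)\|_{H^2},\quad
\|N'_\eta(u)-N'_{\eta'}(u)\|_{\mathcal L(L^2)},\quad
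\|Z_\eta(u)-Z_{\eta'}(u)\|_{L^2(I;L^2)}
\]
is $O(\eta^{1/6})$. This is uniform on bounded sets of $H^2$ for the
first two, and on bounded sets of $\cX(I)$ for the third. All the
assertions therefore pass to the limit $\eta\to0$, with
$Z=\lim Z_\eta$.
\end{proof}

\section{Local Existence}
\label{section:existence}
In this section we prove Theorem~\ref{theorem:existence}. Here and in
Section~\ref{section:nonexistence} we consider positive times only.
Negative times are treated by replacing $\cJ$ with $-\cJ$. For
$1\leqslant R\leqslant\infty$ let $\Pi=\Pi_R$ be the Fourier projection
onto $\{|\xi|\leqslant R\}$, so that $\Pi_\infty$ is the identity. It
commutes with $\cJ$ and with derivatives.

\begin{lemma}
\label{lemma:elliptic}
Let $\|u\|_{H^3}\leqslant M$ and $\kappa[u]\geqslant\kappa_0>0$. There
are $\mu,C>0$, depending only on $M$ and $\kappa_0$, such that
\begin{alignat}{2}
\la L(u)v,v\ra+\mu\|v\|_{L^2}^2&\geqslant\tfrac12\kappa_0\|v\|_{H^1}^2
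&\quad&(v\in H^1),
\label{eq:garding}\\
\|\Pi L(u)v\|_{L^2}+\|v\|_{L^2}&\geqslant C^{-1}\|v\|_{H^2}
&\quad&(v=\Pi v\in H^2).
\label{eq:ell2}
\end{alignat}
If moreover $u,\tilde u\in\Pi H^4$ and $\|\tilde u\|_{H^4}\leqslant M$,
then
\begin{equation}
\|u-\tilde u\|_{H^4}\leqslant
C\bigl(\|\Pi(P(u)-P(\tilde u))\|_{H^2}+\|u-\tilde u\|_{H^3}\bigr).
\label{eq:ell4}
\end{equation}
\end{lemma}

\begin{proof}
The coefficients $G^{ab}(u(x))$ are bounded and Lipschitz, with bounds
depending on $M$. They satisfy the Legendre--Hadamard condition with
constant $\kappa_0$. G\aa rding's inequality therefore gives
\[
\int\p_av\cdot G^{ab}(u)\p_bv\,dx
\geqslant\tfrac34\kappa_0\|\nabla v\|_{L^2}^2-C\|v\|_{L^2}^2.
\]
Together with \eqref{eq:L} and \eqref{eq:L1}, this proves
\eqref{eq:garding}. For $v=\Pi v$, integration by parts and density give
\[
\la\Pi L(u)v,-\Delta v\ra
=\int\p_a\p_cv\cdot G^{ab}(u)\p_b\p_cv\,dx+O(\|v\|_{H^2}\|v\|_{H^1}).
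\]
G\aa rding's inequality for $\p_cv$ and interpolation now yield
\eqref{eq:ell2}. Finally,
\[
\Delta P(u)=L(u)\Delta u+6Q(u,\p_au,\p_au).
\]
We subtract the same identity for $\tilde u$. By \eqref{eq:Q1},
\[
\|L(u)\Delta(u-\tilde u)-\Delta(P(u)-P(\tilde u))\|_{L^2}
\leqslant C\|u-\tilde u\|_{H^3}.
\]
Hence \eqref{eq:ell4} follows from \eqref{eq:ell2} with
$v=\Delta(u-\tilde u)$.
\end{proof}

The next lemma removes the loss of derivatives. It concerns the linear
problem
\begin{equation}
v_t=\cJ\Pi L(u(t))v+\Pi g,\qquad v(0)=\Pi v_0,\qquad v=\Pi v.
\label{eq:linear}
\end{equation}

\begin{lemma}
\label{lemma:linear}
Let $I=[0,T]$ with $T\leqslant1$. Suppose that $u\in W^{1,\infty}(I;H^2)$
satisfies
\begin{equation}
\|u(t)\|_{H^3}\leqslant M,\qquad\kappa[u(t)]\geqslant\kappa_0,\qquad
T\|u_t\|_{L^\infty(I;H^2)}\leqslant1.
\label{eq:hyp}
\end{equation}
For each $1\leqslant R\leqslant\infty$ there is a linear map
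$S_{u,R}:L^2\times L^1(I;L^2)\to C(I;L^2)$ with the following properties.
\begin{enumerate}
\item[(i)] With $C$ depending only on $M$ and $\kappa_0$,
\[
\|S_{u,R}(v_0,g)(t)\|_{L^2}\leqslant
C\Bigl(\|v_0\|_{L^2}+\int_0^t\|g\|_{L^2}\,dt'\Bigr).
\]
\item[(ii)] Every solution $v\in L^\infty(I;H^1)$ of \eqref{eq:linear}
with such data equals $S_{u,R}(v_0,g)$.
\item[(iii)] If $u^n$ satisfies \eqref{eq:hyp} and $u^n\to u$ in
$C(I;H^2)$, then $S_{u^n,\infty}\to S_{u,\infty}$ strongly.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=L(u(t))$, and first let $R<\infty$. Then \eqref{eq:linear} is a
linear ordinary differential equation in $\Pi L^2$. Let $U(t,t')$ be its
propagator. For a solution with $g=0$ put
\[
\mathcal N(t)=\la Lv,v\ra+\mu\|v\|_{L^2}^2.
\]
By \eqref{eq:Q2} and \eqref{eq:garding}, $\mathcal N$ is equivalent to
$\|v\|_{H^1}^2$. Since $L$ is symmetric,
\[
\mathcal N'=2\la\Pi Lv,\cJ\Pi Lv\ra+6\la Q(u,u_t,v),v\ra
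-2\mu\la Lv,\cJ v\ra.
\]
The first term vanishes because $\cJ$ is antisymmetric. By
\eqref{eq:Q2}, we get
$|\mathcal N'|\leqslant C(1+\|u_t\|_{H^2})\mathcal N$. Hence
$U(t,t')\Pi$ is bounded on $H^1$, uniformly in $t,t'\in I$ and $R$.

For two solutions $v,w$ with $g=0$ we have
\[
\frac{d}{dt}\la\cJ v,w\ra=-\la Lv,w\ra+\la v,Lw\ra=0.
\]
This means that
\[
\la\cJ U(t,t')\Pi\phi,\psi\ra=\la\cJ\phi,U(t',t)\Pi\psi\ra.
\]
By duality $U(t,t')\Pi$ is uniformly bounded on $H^{-1}$, and by
interpolation also on $L^2$. Define $S_{u,R}$ by Duhamel's formula. Then
\begin{equation}
\|S_{u,R}(v_0,g)(t)\|_{H^\ell}\leqslant
C\Bigl(\|v_0\|_{H^\ell}+\int_0^t\|g\|_{H^\ell}\,dt'\Bigr)
\qquad(\ell=-1,0,1).
\label{eq:three}
\end{equation}
This proves (i) and (ii) for $R<\infty$.

Next let $v\in L^\infty(I;H^1)$ solve \eqref{eq:linear} with
$\Pi=\Pi_\infty$ and $g\in L^1(I;H^{-1})$. For finite $R$,
\[
\Pi_Rv=S_{u,R}\bigl(v_0,\ g+\cJ L(1-\Pi_R)v\bigr).
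\]
By dominated convergence, $L(1-\Pi_R)v\to0$ in $L^1(I;H^{-1})$. Therefore
\begin{equation}
S_{u,R}(v_0,g)\to v\quad\text{in}\quad C(I;H^{-1})
\quad\text{as}\quad R\to\infty.
\label{eq:conv}
\end{equation}
In particular, $v$ satisfies the bound \eqref{eq:three} with $\ell=-1$.

If $(v_0,g)\in H^1\times L^1(I;H^1)$, then $S_{u,R}(v_0,g)$ is bounded in
$L^\infty(I;H^1)$, and any weak-star limit point is a solution of this
kind. By \eqref{eq:conv} and interpolation, $S_{u,R}(v_0,g)$ converges in
$C(I;L^2)$. By density and \eqref{eq:three}, $S_{u,R}$ converges strongly
on $L^2\times L^1(I;L^2)$. We call the limit $S_{u,\infty}$. It satisfies
(i), and (ii) follows from \eqref{eq:conv}.

To prove (iii), it suffices by (i) to take
$(v_0,g)\in H^1\times L^1(I;H^1)$. The corresponding solutions $v^n$ and
$v$ are bounded in $L^\infty(I;H^1)$. Their difference solves the problem
for $L(u^n)$ with zero initial value and forcing term
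$\cJ(L(u^n)-L(u))v$. This term tends to $0$ in $L^\infty(I;H^{-1})$ by
\eqref{eq:Q2}. So $v^n\to v$ in $C(I;H^{-1})$, and hence in $C(I;L^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:existence}]
Put $M=M_0+1$ and $\kappa_0=\kappa_1/2$. Constants depend only on $M$ and
$\kappa_0$, unless we indicate otherwise.

\smallskip
\emph{Step 1. Approximate solutions.}
For finite $R$ consider
\begin{equation}
u_t=\cJ\Pi\cH(u),\qquad u(0)=\Pi u_0.
\label{eq:galerkin}
\end{equation}
By \eqref{eq:Q1} and Lemma~\ref{lemma:N}, this is an ordinary
differential equation in $\Pi L^2$ whose right-hand side is Lipschitz on
bounded sets. Its solution $u=u_R$ belongs to $\cX$ on compact intervals
of existence. By Lemma~\ref{lemma:N},
\begin{equation}
u_{tt}=\cJ\Pi\bigl(L(u)+N'(u)\bigr)u_t,
\label{eq:utt}
\end{equation}
and $v=u_{tt}$ solves \eqref{eq:linear} with
\begin{equation}
g=\cJ\bigl(6Q(u,u_t,u_t)+N'(u)u_{tt}+Z(u)\bigr).
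\label{eq:g}
\end{equation}
The function
\[
\mathcal A(t)=\|u(t)\|_{H^4}+\|u_t(t)\|_{H^2}+\|u_{tt}(t)\|_{L^2}
\]
is continuous. By \eqref{eq:Q1} and Lemma~\ref{lemma:N}(i),
$\mathcal A(0)\leqslant C$.

Let $M_1\geqslant1$ and $T\leqslant1/M_1$. Suppose that
$\mathcal A\leqslant M_1$ on $[0,T']\subset[0,T]$. On this interval
\[
\|u(t)-\Pi u_0\|_{H^2}\leqslant M_1T,\qquad
\|u(t)-\Pi u_0\|_{H^3}\leqslant M_1\sqrt{2T}.
\]
Also $\|\Pi u_0-u_0\|_{H^2}\leqslant MR^{-2}$, and $\kappa$ is locally
Lipschitz on $\VV$. Hence \eqref{eq:hyp} holds on $[0,T']$, provided that
$R$ is large and $T$ is small depending on $M_1$.

We have $\|u_t\|_{L^2}+\|N(u)\|_{H^2}\leqslant C$. We apply
\eqref{eq:ell2} to \eqref{eq:utt}, and \eqref{eq:ell4} with $\tilde u=0$
to \eqref{eq:galerkin}. This gives
\[
\|u_t\|_{H^2}\leqslant C(\|u_{tt}\|_{L^2}+1),\qquad
\|u\|_{H^4}\leqslant C(\|u_t\|_{H^2}+1).
\]
By \eqref{eq:Q1} and Lemma~\ref{lemma:N}(ii),
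$\|g\|_{L^1(0,T';L^2)}\leqslant C(M_1)T^{1/2}$. Lemma~\ref{lemma:linear}
now yields
\[
\mathcal A(t)\leqslant C_0\bigl(1+C(M_1)T^{1/2}\bigr)
\qquad(0\leqslant t\leqslant T').
\]
Here $C_0$ is independent of $M_1$ and $R$, and we may assume that
$C_0\geqslant\max\{M,\mathcal A(0)\}$. We fix $M_1=3C_0$, and then fix $T$
so small that in addition $C(M_1)T^{1/2}\leqslant1$. By continuity, $u_R$
exists on $I=[0,T]$ for all large $R$, and satisfies
$\mathcal A\leqslant M_1$ and \eqref{eq:hyp} there.

\smallskip
\emph{Step 2. Convergence and uniqueness.}
Let $u,\tilde u\in L^\infty(I;H^4)$ satisfy
\[
u_t=\cJ\cH(u)+\varepsilon,\qquad
\tilde u_t=\cJ\cH(\tilde u)+\tilde\varepsilon,
\]
and suppose that $u$ satisfies \eqref{eq:hyp}. Then $w=\tilde u-u$ solves
\[
w_t=\cJ L(u)w+\cJ\bigl(Q(3u+w,w,w)+N(\tilde u)-N(u)\bigr)
+\tilde\varepsilon-\varepsilon.
\]
We use \eqref{eq:Q1}, the inequality
$\|w\|_{H^2}^2\leqslant\|w\|_{L^2}\|w\|_{H^4}$, and the bound for $N'$.
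They show that the $L^2$ norm of the term in parentheses is at most
$C\|w\|_{L^2}$. Lemma~\ref{lemma:linear} and Gronwall's inequality give
\begin{equation}
\|w\|_{L^\infty(I;L^2)}\leqslant
C\bigl(\|w(0)\|_{L^2}+\|\tilde\varepsilon-\varepsilon\|_{L^1(I;L^2)}\bigr),
\label{eq:stability}
\end{equation}
where $C$ depends also on the $H^4$ bounds of $u$ and $\tilde u$.

For $u_R$ the error is $-\cJ(1-\Pi_R)\cH(u_R)$, which is $O(R^{-2})$ in
$L^\infty(I;L^2)$. Hence $u_R$ converges in $C(I;L^2)$, and by
interpolation in $C(I;H^3)$. The limit $u$ belongs to
$L^\infty(I;H^4)\cap\cX(I)$ with the same bounds. It satisfies
\eqref{eq:hyp} and solves \eqref{eq:pde}--\eqref{eq:data}. Uniqueness
follows from \eqref{eq:stability}, applied on subintervals.

\smallskip
\emph{Step 3. Continuity in time.}
From now on $\Pi=\Pi_\infty$. The function $u_t=\cJ\cH(u)$ is continuous
in $H^1$ and bounded in $H^2$, so it is weakly continuous in $H^2$. Thus
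\eqref{eq:utt} defines $u_{tt}(t)$ for every $t$, as a weakly continuous
function with values in $L^2$.

For small $\delta>0$ put $v^\delta=\delta^{-1}(u_t(\cdot+\delta)-u_t)$.
This function belongs to $L^\infty(0,T/2;H^2)$ and solves
\eqref{eq:linear} with forcing term $g^\delta$, where
\begin{align*}
\cJ^{-1}g^\delta(t)
&=3Q\Bigl(\frac{u(t+\delta)-u(t)}{\delta},\ u(t+\delta)+u(t),\ u_t(t+\delta)\Bigr)\\
&\quad+\frac{(\p_tN(u))(t+\delta)-(\p_tN(u))(t)}{\delta}.
\end{align*}
The first and third arguments of $Q$ tend to $u_t$ in $L^2(0,T/2;H^2)$.
By Lemma~\ref{lemma:N}, $\p_tN(u)\in H^1(I;L^2)$. Hence $g^\delta$ tends
to the function $g$ of \eqref{eq:g} in $L^1(0,T/2;L^2)$. Moreover
$v^\delta(0)\to u_{tt}(0)$ weakly in $L^2$. By Lemma~\ref{lemma:linear},
$v^\delta=S_{u,\infty}(v^\delta(0),g^\delta)$. We pass to the weak limit
and replace $T$ by $T/2$. This gives
\begin{equation}
u_{tt}=S_{u,\infty}(u_{tt}(0),g)\in C(I;L^2).
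\label{eq:representation}
\end{equation}

Now let $u$ and $\tilde u$ denote two of the solutions constructed above,
evaluated at two possibly different times. By \eqref{eq:utt},
\[
L(u)(u_t-\tilde u_t)=\cJ^{-1}(u_{tt}-\tilde u_{tt})
-(L(u)-L(\tilde u))\tilde u_t-N'(u)u_t+N'(\tilde u)\tilde u_t.
\]
We apply \eqref{eq:ell2} to this identity and \eqref{eq:ell4} to
\eqref{eq:pde}, with $M_1$ in place of $M$. In view of \eqref{eq:Q1} and
Lemma~\ref{lemma:N}(i), we obtain
\begin{equation}
\|u-\tilde u\|_{H^4}+\|u_t-\tilde u_t\|_{H^2}
\leqslant C\|u_{tt}-\tilde u_{tt}\|_{L^2}+\varpi(\|u-\tilde u\|_{H^3}).
\label{eq:compare}
\end{equation}
Here $\varpi$ is a modulus of continuity depending only on $M$ and
$\kappa_0$. Taking one solution at two times, we conclude from
\eqref{eq:representation} that $u\in C(I;H^4)$ and $u_t\in C(I;H^2)$.

\smallskip
\emph{Step 4. Continuous dependence and conservation laws.}
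Let $u^n_0\to u_0$ in $H^4$ within the set of data in the theorem. By
\eqref{eq:stability} and interpolation, $u^n\to u$ in $C(I;H^3)$. Hence
$u^n_t\to u_t$ in $C(I;H^1)$. By \eqref{eq:pde} and \eqref{eq:utt},
$u^n_{tt}(0)\to u_{tt}(0)$ in $L^2$. Let $g^n$ be given by \eqref{eq:g}
for $u^n$. From \eqref{eq:Q1}, \eqref{eq:compare} and
Lemma~\ref{lemma:N},
\[
\int_0^t\|g^n-g\|_{L^2}\,dt'
\leqslant C\int_0^t\|u^n_{tt}-u_{tt}\|_{L^2}\,dt'+o(1)
\]
uniformly in $t\in I$. By \eqref{eq:representation},
\begin{align*}
u^n_{tt}-u_{tt}
&=S_{u^n,\infty}\bigl(u^n_{tt}(0)-u_{tt}(0),\,g^n-g\bigr)\\
&\quad+(S_{u^n,\infty}-S_{u,\infty})(u_{tt}(0),g).
\end{align*}
Lemma~\ref{lemma:linear} and Gronwall's inequality show that
$u^n_{tt}\to u_{tt}$ in $C(I;L^2)$. Then $u^n\to u$ in $C(I;H^4)$ by
\eqref{eq:compare}.

Finally, $E$ is of class $C^1$ on $H^2$, and
$\frac{d}{dt}E(u)=2\la\cH(u),\cJ\cH(u)\ra=0$. For constant hermitian
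matrices $\Lambda_n,\Lambda_p$ write
$u\Lambda=(\Psi_n\Lambda_n,\Psi_p\Lambda_p)$. All the local densities are
invariant under $\Psi_q\mapsto\Psi_qe^{i\theta\Lambda_q}$,
$\theta\in\RR$. Hence
\[
\frac{d}{dt}\la u\Lambda,u\ra=2\la iu\Lambda,\cH(u)\ra=dE(u)(iu\Lambda)=0.
\]
So the matrices $\int\Psi_q^*\Psi_q\,dx$ are constant.
\end{proof}

\section{Non-existence}
\label{section:nonexistence}
In this section we prove Theorem~\ref{theorem:nonexistence}. We assume
that the tensor terms are absent, so that \eqref{eq:isotropic} holds. We
first show that a small change of a non-admissible datum produces a
regular and transversal zero of $\kappa$.

\begin{lemma}
\label{lemma:generic}
Let $u_*\in\cM^k$ be non-admissible. Every neighbourhood of $u_*$ in
$\cM^k$ contains a function $u_0$ with the following properties at some
point $x_0$, where $z_0=u_0(x_0)$.
\begin{enumerate}
\item[(i)] $\kappa(z_0)=0$, and $\kappa$ and $f$ are smooth near $z_0$.
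\item[(ii)] If $\pi$ is the orthogonal projection onto $\KK=\ker G(z_0)$,
then $\pi\,(dG(z_0)w)\,\pi=(d\kappa(z_0)w)\,\pi$ for all $w\in\VV$.
\item[(iii)] $\nabla(\kappa\circ u_0)(x_0)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\kappa(u_*(x))\to h>0$ as $|x|\to\infty$. Hence
$\kappa(u_*(x_0))=0$ at some point $x_0$.

Let $\mathcal O$ be the set of $z\in\VV$ with $\Psi_p\ne0$ near which the
lowest eigenvalue of $G$ has constant multiplicity. The multiplicity is
integer-valued and upper semicontinuous, so $\mathcal O$ is open and
dense. It is a cone, because
\begin{equation}
G(\theta z)-h=\theta^2(G(z)-h).
\label{eq:homogeneous}
\end{equation}
On $\mathcal O$ the eigenvalue $\kappa(z)$ and its eigenprojection
$\pi(z)$ are smooth. Differentiating $G\pi=\kappa\pi$ and multiplying by
$\pi$ on the left, we get $\pi\,dG\,\pi=d\kappa\,\pi$.

Take $z\in\mathcal O$ close to $u_*(x_0)$, and put
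$z_0=(1-\kappa(z)/h)^{-1/2}z$. Then $z_0\in\mathcal O$ is close to
$u_*(x_0)$. By \eqref{eq:homogeneous}, $\kappa(z_0)=0$ and
$d\kappa(z_0)z_0=-2h\ne0$. So there is $(z_1,z_2,z_3)\in\VV^3$,
arbitrarily close to $\nabla u_*(x_0)$, with $d\kappa(z_0)z_1\ne0$.

It remains to find $u_0\in\cM^k$ near $u_*$ with $u_0(x_0)=z_0$ and
$\p_au_0(x_0)=z_a$. Consider the smooth map
\[
u\longmapsto\Bigl(\int\Psi_n^*\Psi_n\,dx,\ \int\Psi_p^*\Psi_p\,dx,\
u(x_0),\ \nabla u(x_0)\Bigr)
\]
from $H^k$ to the product of two spaces of hermitian matrices and
$\VV^4$. Suppose that a linear functional annihilates the range of its
differential at $u_*$. Then, for some hermitian $\Lambda_n,\Lambda_p$, the
$L^2$ function $u_*\Lambda$ equals a combination of $\delta_{x_0}$ and its
first derivatives. Both must vanish, and $\Lambda_n=0$, $\Lambda_p=0$ by
orthonormality. So the differential is surjective. The map is therefore
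open at $u_*$, which gives $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:nonexistence}]
The function $u_0$ in Lemma~\ref{lemma:generic} satisfies
$\kappa[u_0]<0$. Since $\kappa[\,\cdot\,]$ is continuous on $\cM^k$, this
proves the last assertion of the theorem.

For a positive integer $n$, let $\mathcal S_n$ be the set of
non-admissible data in $\cM^k$ that have a solution on $[0,1/n]$ with
$\|u\|_{L^\infty(0,1/n;H^k)}\leqslant n$. It suffices to show that each
$\mathcal S_n$ is nowhere dense. Suppose instead that $\mathcal S_n$ is
dense in a non-empty open set $\mathcal B\subset\cM^k$. Choose
$u_0\in\mathcal B$ as in Lemma~\ref{lemma:generic}. After a translation
and a rotation of the variable $x$, we may assume that
\begin{equation}
x_0=0,\qquad\nabla(\kappa\circ u_0)(0)=(\gamma,0,0),\qquad\gamma>0.
\label{eq:normal}
\end{equation}
This change of variables preserves \eqref{eq:isotropic} and the
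properties of $Q$ and $N$ that we use.

\smallskip
\emph{Step 1. Concentrated perturbations.}
Let $\phi:\RR^3\to\VV$ be a Schwartz function with small $H^k$ norm, to be
chosen in Step~4. For $\lambda\geqslant1$ put
$\phi^\lambda(x)=\lambda^{3/2-k}\phi(\lambda x)$. Then
$\|\phi^\lambda\|_{H^k}\leqslant\|\phi\|_{H^k}$ and
$\|\phi^\lambda\|_{L^2}=O(\lambda^{-k})$. The orthonormalization
$\Psi_q\mapsto\Psi_q(\int\Psi_q^*\Psi_q\,dx)^{-1/2}$ changes
$u_0+\phi^\lambda$ by $O(\lambda^{-k})$ in $H^k$. For large $\lambda$ the
result lies in $\mathcal B$. Hence there are $u_0^\lambda\in\mathcal S_n$
with
\begin{equation}
\|u_0^\lambda-u_0-\phi^\lambda\|_{H^k}=O(\lambda^{-2}).
\label{eq:approx}
\end{equation}
Let $u^\lambda$ be corresponding solutions, bounded by $n$ in $H^k$.

We use the variables $s=\lambda t$ and $y=\lambda x$. All limits below
are taken as $\lambda\to\infty$. Since $u_t^\lambda$ is bounded in $H^2$,
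we have $u^\lambda(s/\lambda)\to u_0$ in $H^2$, uniformly for bounded
$s\geqslant0$. By interpolation the convergence holds in
$H^{15/4}\subset W^{2,\infty}$. Thus
$u_t^\lambda(s/\lambda)\to u_1=\cJ\cH(u_0)$ in $L^\infty$. Moreover
$u_0^\lambda(0)-z_0=O(\lambda^{-2})$ by \eqref{eq:approx}. Therefore
\[
\lambda\bigl(u^\lambda(s/\lambda,y/\lambda)-z_0\bigr)
\to y_a\p_au_0(0)+su_1(0)
\]
locally uniformly. Put $G^\lambda(s,y)=G(u^\lambda(s/\lambda,y/\lambda))$.
Then $\lambda(G^\lambda-G(z_0))$ converges locally uniformly to a matrix
function $\Gamma$. By Lemma~\ref{lemma:generic}(ii) and
\eqref{eq:normal},
\begin{equation}
\pi\Gamma(s,y)\pi=(\gamma y_1+cs)\pi,\qquad c=d\kappa(z_0)u_1(0).
\label{eq:Gamma}
\end{equation}

\smallskip
\emph{Step 2. The rescaled equation.}
By \eqref{eq:isotropic}, $P(u)=-G(u)\Delta u+P_1(u,\nabla u)$, where $P_1$
is linear in $u$ and quadratic in $\nabla u$. Accordingly,
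\[
L(u)v=-\p_a(G(u)\p_av)+\beta^a(u,\nabla u)\p_av
+(\text{terms of order zero in }v).
\]
The matrices $\beta^a$ are polynomial in $(u,\nabla u)$. They are
antisymmetric, because $L(u)$ and $\p_aG(u)\p_a$ are symmetric operators.

We differentiate in the direction $x_2$, which is tangent at the origin to
the surface $\kappa\circ u_0=0$. For $u=u^\lambda$ and $v=\p_2^{k-1}u$,
the Leibniz rule gives
\begin{equation}
\cJ^{-1}v_t=-\p_a(G(u)\p_av)+\beta^a\p_av
-(k-1)\,\p_2(G(u))\,\Delta\p_2^{k-2}u+r.
\label{eq:v}
\end{equation}
The remainder $r$ consists of $\p_2^{k-1}N(u)$ and of cubic monomials with
$k+1$ derivatives in total, at most $k-1$ of them on each factor. Since
$2(k-1)>k+1$, at most one factor has order $k-1$. That factor is bounded
in $L^6$, and factors of lower order are bounded in $L^\infty$. The
Coulomb term is bounded in $H^k$, and $f$ is smooth near $z_0$. Hence
$r(s/\lambda)$ is bounded in $L^6$ on a fixed ball about the origin, for
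bounded $s$ and large $\lambda$.

For $0\leqslant s\leqslant\lambda/n$ define
\begin{align*}
V^\lambda(s,y)&=\lambda^{-1/2}(\p_2^{k-1}u^\lambda)(s/\lambda,y/\lambda),\\
D^\lambda(s,y)&=\lambda^{-3/2}(\Delta\p_2^{k-2}u^\lambda)(s/\lambda,y/\lambda).
\end{align*}
Then $\p_2D^\lambda=\Delta V^\lambda$, and
\begin{equation}
\|V^\lambda(s)\|_{L^6}+\|\nabla V^\lambda(s)\|_{L^2}
+\|D^\lambda(s)\|_{L^2}\leqslant Cn
\label{eq:Vbound}
\end{equation}
with $C$ independent of $s$ and $\lambda$. By \eqref{eq:approx},
$V^\lambda(0)\to\p_2^{k-1}\phi$ in $L^6_{\rm loc}$. Indeed, the
contribution of $u_0$ is the $L^6$ norm of $\p_2^{k-1}u_0$ on a shrinking
ball. The equation \eqref{eq:v} becomes
\begin{equation}
\cJ^{-1}V^\lambda_s=-\lambda\p_a(G^\lambda\p_aV^\lambda)
+\beta^{a,\lambda}\p_aV^\lambda-(k-1)G_2^\lambda D^\lambda+r^\lambda.
\label{eq:rescaled}
\end{equation}
Here $r^\lambda=O(\lambda^{-1})$ in $L^6_{\rm loc}$ for bounded $s$, and
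\[
\beta^{a,\lambda}\to\beta^a(z_0,\nabla u_0(0)),\qquad
G_2^\lambda\to G_2=dG(z_0)\p_2u_0(0)
\]
locally uniformly. Note that $\pi G_2\pi=0$, by
Lemma~\ref{lemma:generic}(ii) and \eqref{eq:normal}.

\smallskip
\emph{Step 3. The limit system.}
Along a sequence $\lambda\to\infty$, the functions $V^\lambda$,
$\nabla V^\lambda$ and $D^\lambda$ converge weakly star on bounded time
intervals to $V$, $\nabla V$ and $D$. The limits satisfy
\eqref{eq:Vbound} for almost all $s>0$.

Divide \eqref{eq:rescaled} by $\lambda$. In the limit we get
$\Delta(G(z_0)V)=0$. A harmonic function in $L^6(\RR^3)$ vanishes, so $V$
takes values in $\KK$. Then $\p_2(G(z_0)D)=0$. Since $D(s)\in L^2$, the
function $D$ also takes values in $\KK$.

Next apply $\pi$ to \eqref{eq:rescaled}. Since $\pi G(z_0)=0$, we have
$\lambda\pi G^\lambda\to\pi\Gamma$. In particular,
$\p_s(\pi\cJ^{-1}V^\lambda)$ is bounded in $H^{-1}_{\rm loc}$ on bounded
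time intervals, so the initial value of $\pi\cJ^{-1}V^\lambda$ passes to
the limit. Define antisymmetric maps of $\KK$ by
\[
\omega=\pi\cJ^{-1}|_{\KK},\qquad
\beta_0^a=\pi\beta^a(z_0,\nabla u_0(0))|_{\KK}.
\]
Using \eqref{eq:Gamma} and $\pi G_2D=0$, we obtain
\begin{align}
&\p_s(\omega V)=-\p_a\bigl((\gamma y_1+cs)\p_aV\bigr)+\beta_0^a\p_aV
\quad\text{in}\quad(0,\infty)\times\RR^3,
\label{eq:limit}\\
&(\omega V)|_{s=0}=\pi\cJ^{-1}\p_2^{k-1}\phi.
\label{eq:limitdata}
\end{align}
The space $\KK$ and the coefficients of \eqref{eq:limit} do not depend on
$\phi$.

\smallskip
\emph{Step 4. The choice of $\phi$.}
Suppose first that $\omega$ is not invertible. Take $w\in\KK$ outside the
range of $\omega$, and let $\phi$ be a small positive multiple of
$e^{-|y|^2}\cJ w$. The left-hand side of \eqref{eq:limitdata} takes values
in the range of $\omega$, and the right-hand side does not. This is a
contradiction.

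Suppose next that $\omega$ is invertible. We choose $\phi$ with values in
$\KK$, so that $V(0)=\p_2^{k-1}\phi$. We take the Fourier transform in
$y$, with values in the complexification $\KK\otimes_\RR\CC$. In the rest
of the proof, $i$ is the imaginary unit of this complexification. The
matrix $\Omega=-i\omega$ is hermitian and invertible. Put
$W=|\xi|\widehat V$ for $\xi\ne0$. By \eqref{eq:Vbound} and
\eqref{eq:limit}, $W$ is bounded and weakly continuous on $[0,\infty)$
with values in $L^2$.

The Fourier transform of $-\p_a(y_1\p_aV)$ is $i|\xi|\p_{\xi_1}W$. Hence
\eqref{eq:limit} reads
\begin{equation}
|\xi|^{-2}\Omega W_s=\gamma\,\p_{\xi_1}W
+\bigl(|\xi|^{-2}\xi_a\beta_0^a-ics\bigr)W\qquad(\xi\ne0).
\label{eq:fourier}
\end{equation}
The matrix in parentheses is anti-hermitian. Therefore, for real
$\chi\in C_c^\infty(\RR^3\setminus\{0\})$, the quantity
\[
\mathsf m(s)=\int\chi\,|\xi|^{-2}\,W^*\Omega W\,d\xi
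\]
satisfies
\begin{equation}
\mathsf m(s)=\mathsf m(0)-\gamma\int_0^s\!\!\int(\p_{\xi_1}\chi)|W|^2\,d\xi\,ds'.
\label{eq:momentum}
\end{equation}
To justify this for $L^2$ solutions, solve \eqref{eq:fourier} for $W_s$
and mollify in $\xi$. The coefficients are smooth near the support of
$\chi$. By Friedrichs' lemma \cite{Friedrichs}, the commutators of such a
first order operator with the mollifiers are locally uniformly bounded on
$L^2$ and tend to zero strongly. The identity for the mollified function
thus passes to the limit.

Let $\psi\geqslant0$ be a smooth function of $(\xi_2,\xi_3)$, supported in
the unit disc centred at $(2,0)$, with $\psi(2,0)>0$. Take
\[
\chi(\xi)=\psi(\xi_2,\xi_3)\,e^{-\arctan\xi_1}.
\]
This function and its derivative in $\xi_1$ are bounded. Since $W$ is
bounded in $L^2$, a cutoff in $\xi_1$ shows that \eqref{eq:momentum} still
holds. On the support of $\chi$ we have $|\xi|^2\geqslant1+\xi_1^2$. Hence
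$\mathsf m$ is bounded on $[0,\infty)$, and for almost every $s$
\begin{equation}
\mathsf m'(s)=\gamma\int\frac{\chi\,|W|^2}{1+\xi_1^2}\,d\xi
\geqslant\frac{\gamma}{\|\Omega\|}\,\mathsf m(s).
\label{eq:growth}
\end{equation}

Since $\overline\Omega=-\Omega$, there is an eigenvector $\mathsf v$ of
$\Omega$ with a positive eigenvalue. Let $\zeta\ne0$ be a real smooth
function of small amplitude, supported in a small ball about $(0,2,0)$.
Define $\phi$ by
\[
\widehat\phi(\xi)=\zeta(\xi)\mathsf v+\zeta(-\xi)\overline{\mathsf v}.
\]
Then $\phi$ is a Schwartz function with values in $\KK$. The second term
vanishes on the support of $\chi$, so $\mathsf m(0)>0$. By
\eqref{eq:growth}, $\mathsf m$ grows exponentially, although it is
bounded. This contradiction shows that $\mathcal S_n$ is nowhere dense.
\end{proof}

\end{document}
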